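\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm I}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Homogenization of the $p$-Laplace equation with a local defect:\\ regularity of the limit and uniform convergence of the gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $p$-Laplace equation with a Lipschitz periodic coefficient and a local defect. Nothing is assumed about the critical points of the correctors or about the ellipticity of the homogenized operator. For every $p\ge2$ in dimension $d\le4$, and for $p\ge 2$ outside the interval $(4,d)$ in higher dimension, we prove three results. The homogenized solution is of class $\mathcal C^1$. Every entire solution with linear growth is given by a corrector. The two-scale expansion built on the non-periodic corrector approximates the gradient locally uniformly. The main step is a Liouville theorem for the homogenized energy which allows its Hessian to degenerate at non-zero gradients.
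\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded smooth domain of $\R^d$, $d\ge2$, and let $p\ge2$. We are interested in the pointwise behaviour of the gradient of the solution to
\begin{equation}\label{eq:eps}
-\di\Big(a\big(\tfrac{\cdot}{\eps}\big)|\nabla u_\eps|^{p-2}\nabla u_\eps\Big)=f\quad\text{in }\Omega,\qquad u_\eps\in W^{1,p}_0(\Omega).
\end{equation}
The scalar coefficient $a=a^{\per}+\widetilde a$ is the sum of a periodic background and of a defect that vanishes at infinity. Such media were introduced by Blanc, Le Bris and Lions \cite{BLL1,BLL2} for $p=2$, and by Wolf \cite{Wolf} for $p>2$. When $\eps\to0$, the function $u_\eps$ converges to the solution of
\begin{equation}\label{eq:hom}
-\di a^*(\nabla u^*)=f\quad\text{in }\Omega,\qquad u^*\in W^{1,p}_0(\Omega),
\end{equation}
where $a^*$ is the homogenized operator of the periodic background, see \cite{FM,Wolf}.

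Wolf constructs a corrector $w_\xi$ that takes the defect into account. Under a non-degeneracy assumption on the periodic correctors, he proves that the associated two-scale expansion approximates $\nabla u_\eps$ in $L^p(\Omega)$, which extends the periodic result of \cite{DMD}. This norm does not see the defect, and the periodic corrector does equally well. The purpose of $w_\xi$ is the stronger statement
\begin{equation}\label{eq:goal}
\nabla u_\eps-\nabla u^*-\nabla w_{\nabla u^*}\big(\tfrac{\cdot}{\eps}\big)\longrightarrow0\quad\text{in }L^\infty_{\loc}(\Omega),
\end{equation}
which describes the solution at the scale of the defect. For $p=2$, it is proved with rates in \cite{BJL}. For $p>2$, it is obtained in \cite{Wolf} in dimension one, by explicit formulas.

\medskip

In higher dimension there is an obstruction, even when $\widetilde a=0$. The method of Avellaneda and Lin \cite{AL1,AL2}, and its non-linear versions \cite{MS,AFK}, rest on the $\mathcal C^{1,\alpha}$ regularity of the homogenized equation. For the $p$-Laplace equation, the linearized cell problem degenerates at the critical points of the corrector, and $a^*$ may fail to be elliptic at non-zero gradients. Clozeau and Gloria \cite[Section 1.2]{CG} point out that the homogenized equation might therefore lose its regularity. Ellipticity of $a^*$ is an assumption in \cite{WXZ}. Koch and Sch\"affner \cite{KS} avoid it and obtain uniform $L^q$ bounds on the gradient for all finite $q$, but their Lipschitz and $\mathcal C^{1,\alpha}$ estimates concern non-degenerate equations. Strict convexity of the energy is not enough by itself: De Silva and Savin \cite{DSS} prove $\mathcal C^1$ regularity for a large class of strictly convex energies in the plane, while Mooney \cite{Mooney} gives a Lipschitz minimizer in $\R^4$ which is not $\mathcal C^1$.

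\medskip

In this paper, we prove that $u^*$ is of class $\mathcal C^1$, we classify the entire solutions with linear growth, and we prove \eqref{eq:goal}. We make no non-degeneracy assumption. The results hold for all $p\ge2$ if $d\le4$, and for $p\notin(4,d)$ in general. When $p\le4$, a short computation reduces the regularity of $u^*$ to the classical theory, and we include it for completeness. The substance of the paper is the case $p>4$, where we obtain regularity without proving ellipticity.

Let us describe the three ingredients and their origins.

First, when $p\ge\max(d,4)$, the critical set of a periodic corrector has zero capacity for the linearized operator. We use for this the pointwise inequality behind the second order estimates of \cite{DPZZ,Sarsa}. As in the theory of weighted Sobolev spaces \cite{Zhikov}, the critical set can then be removed from the linearized cell problem. We deduce that the Hessian of the homogenized energy cannot drop abruptly, even where it is singular.

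Second, given an entire solution of the homogenized equation, we look at the value of its gradient where the energy is largest. At this value, Euler's identity provides one elliptic direction, and it is also the direction in which the solution has maximal slope. We show that a segment of maximal slope extends to a whole line. A Lipschitz function with such a line is affine, a rigidity used by Crandall and Evans \cite{CE} for the infinity Laplacian. The extension is a propagation of zeros in the manner of Hopf and Bony \cite{Bony}. Since the coefficients are only measurable, we prove it through an estimate on a negative power of the solution, a device due to Moser \cite{Moser}.

Third, we return to the oscillating equation by comparing a solution with its lattice translates, as Moser and Struwe do in \cite{MS}. The auxiliary estimate that we need combines a De Giorgi iteration with a comparison of the steps $h$ and $2h$. It is related to the use of second order differences in \cite{KS}.

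\medskip

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:dq} contains the auxiliary estimate on difference quotients. We study the homogenized energy in Section~\ref{sec:energy} and the regularity of the homogenized solution in Section~\ref{sec:reg}. Entire solutions are classified in Section~\ref{sec:entire}, and \eqref{eq:goal} is proved in Section~\ref{sec:unif}. Appendix~\ref{app} lists the classical facts that we use.

\section{Main results}\label{sec:results}

\subsection{Notations}

We write $Q=(-\frac12,\frac12)^d$, $p'=p/(p-1)$ and $B_r=B(0,r)$. Periodic means $\Z^d$-periodic. We set
\[
j(z):=|z|^{p-2}z,\qquad D_hu(x):=\frac{u(x+h)-u(x)}{|h|}.
\]
If $M$ is a symmetric matrix, we write $M(X,Y):=MX\cdot Y$, and we compare such matrices as quadratic forms. Solutions are weak solutions in $W^{1,p}_{\loc}$, identified with their continuous representatives. An entire solution is a solution in $\R^d$.

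The following assumptions of \cite{Wolf} are in force in the whole paper:

\medskip
\textbf{(A1)} $\lambda^{-1}\le a^{\per}\le\lambda$ and $\lambda^{-1}\le a\le\lambda$ for some $\lambda>0$;

\textbf{(A2)} $a^{\per}$ and $a$ are Lipschitz continuous on $\R^d$;

\textbf{(A3)} $\widetilde a\in L^{p'}(\R^d)$.
\medskip

\noindent The non-degeneracy Assumptions \textbf{(A4)} and \textbf{(A4)'} of \cite{Wolf} are never used. We need instead a condition on the exponent alone, which always holds if $d\le4$:

\medskip
\textbf{(A5)} $p\le4$ or $p\ge d$.

\subsection{The periodic case}

The homogenized energy is
\[
F(\xi):=\min_{\phi\in W^{1,p}_{\per}(Q)}\frac1p\int_Qa^{\per}|\xi+\nabla\phi|^p .
\]
The minimizer is the periodic corrector $w^{\per}_\xi$, and we set $V_\xi:=\xi+\nabla w^{\per}_\xi$. The function $F$ is convex, homogeneous of degree $p$ and of class $\mathcal C^1$, with $\nabla F(\xi)=a^*(\xi)=\int_Qa^{\per}j(V_\xi)$. By \cite[Proposition 2.1]{Wolf}, $V_\xi$ is H\"older continuous and
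\begin{equation}\label{eq:V}
|V_\xi|\le C|\xi|,\qquad \xi\longmapsto V_\xi\ \text{ is continuous from $\R^d$ to $L^\infty(\R^d)$}.
\end{equation}
The cell problem gives
\begin{equation}\label{eq:cell}
(a^*(\xi)-a^*(\eta))\cdot(\xi-\eta)=\int_Qa^{\per}\big(j(V_\xi)-j(V_\eta)\big)\cdot(V_\xi-V_\eta).
\end{equation}
Together with \eqref{eq:V}, \eqref{eq:j} and Jensen's inequality, this shows that $A=a^*$ satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{eq:class}
\begin{aligned}
|\xi-\eta|^p&\le\Lambda\,(A(\xi)-A(\eta))\cdot(\xi-\eta),\\
|A(\xi)-A(\eta)|^2&\le\Lambda(|\xi|+|\eta|)^{p-2}\,(A(\xi)-A(\eta))\cdot(\xi-\eta).
\end{aligned}
\end{equation}
These inequalities allow $\nabla^2F(\xi)$ to be singular for $\xi\neq0$. The next result will serve as a substitute for ellipticity.

\begin{theorem}\label{th:hess}
Assume that $p\ge\max(d,4)$. Then $F\in\mathcal C^2(\R^d)$. Moreover, for all $\xi\in\R^d$ and $\theta\in(0,1)$, there is a neighbourhood of $\xi$ in which
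\begin{equation}\label{eq:H}
(1-\theta)\nabla^2F(\xi)\le\nabla^2F(\eta)\le\nabla^2F(\xi)+\theta\,\Id .
\end{equation}
\end{theorem}

When $\nabla^2F(\xi)$ is singular, the first inequality in \eqref{eq:H} is stronger than continuity. It leads to our central result.

\begin{theorem}[Regularity for the homogenized equation]\label{th:reg}
Assume \textbf{(A5)}.
\begin{enumerate}[label=(\roman*)]
\item Every Lipschitz entire solution of $\di a^*(\nabla u)=0$ is affine.
\item The solutions of $-\di a^*(\nabla u)=f$ in $B_2$ with $|u|\le1$ and $|f|\le1$ are of class $\mathcal C^1$ in $B_{1/2}$, and their gradients have there a common modulus of continuity. In particular, $u^*\in\mathcal C^1(\Omega)$ if $f\in L^\infty(\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{Results in the non-periodic case}

By \cite[Theorems 2.3 and 2.4 (ii)]{Wolf}, which only require \textbf{(A1)}--\textbf{(A3)}, there exists for each $\xi\in\R^d$ a corrector $w_\xi=w_\xi^{\per}+\widetilde w_\xi$ such that $\Phi_\xi(y):=\xi\cdot y+w_\xi(y)$ is an entire solution of
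\begin{equation}\label{eq:micro}
\di\big(a\,j(\nabla u)\big)=0
\end{equation}
and
\begin{equation}\label{eq:Phi}
\nabla\widetilde w_\xi\in L^p(\R^d),\qquad\|\nabla\Phi_\xi\|_{\mathcal C^{0,\alpha}(\R^d)}\le C|\xi| .
\end{equation}
We prove that there is no other solution with linear growth.

\begin{theorem}[Liouville theorem]\label{th:liouville}
Assume \textbf{(A5)}. If $u$ is an entire solution of \eqref{eq:micro} such that $|u(y)|\le C(1+|y|)$, then $u-\Phi_\xi$ is constant for some $\xi\in\R^d$.
\end{theorem}

\begin{theorem}[Uniform convergence of the gradients]\label{th:unif}
Assume \textbf{(A5)}. Let $f\in L^\infty(\Omega)$ and let $\Omega'\subset\subset\Omega$ be open.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
\sup_{x\in\Omega'}\Big|\nabla u_\eps(x)-\nabla u^*(x)-\nabla w_{\nabla u^*(x)}\big(\tfrac x\eps\big)\Big|\underset{\eps\to0}{\longrightarrow}0 .
\]
\item If $0\in\Omega'$, the error made with the periodic corrector is asymptotically
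\[
\sup_{x\in\Omega'}\Big|\nabla u_\eps(x)-\nabla u^*(x)-\nabla w^{\per}_{\nabla u^*(x)}\big(\tfrac x\eps\big)\Big|\underset{\eps\to0}{\longrightarrow}\big\|\nabla\widetilde w_{\nabla u^*(0)}\big\|_{L^\infty(\R^d)} .
\]
\end{enumerate}
\end{theorem}

The gradient $\nabla u^*$ is not discretized here, in contrast with \cite{DMD,Wolf}. The same proof gives a large-scale $\mathcal C^1$ estimate.

\begin{theorem}\label{th:large}
Assume \textbf{(A5)}. For every $\delta>0$ there exists $\theta\in(0,1)$ with the following property. If $R\ge1/\theta$ and if $u$ solves \eqref{eq:micro} in a ball $B(z,R)$ with $\osc_{B(z,R)}u\le R$, then there exists $\xi\in\R^d$ such that $|\nabla u-\nabla\Phi_\xi|\le\delta$ in $B(z,\theta R)$.
\end{theorem}

The case $\widetilde a=0$ is included in these three statements.

\subsection{Comments on the assumptions}

\paragraph{On Assumption (A5).} When $p>4$, the inequality $p\ge d$ is used only in Lemma~\ref{lem:cap}, to construct cut-off functions around the critical set of a periodic corrector. All our results hold for $4<p<d$ whenever such cut-off functions exist. We do not know whether they always do, and this range of exponents, which occurs only for $d\ge5$, remains open. For every $p\ge2$, Proposition~\ref{prop:pointwise} gives \eqref{eq:goal} on any open set where $u^*$ is of class $\mathcal C^1$.

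\paragraph{On rates.} The modulus of continuity in Theorem~\ref{th:reg} is obtained by compactness. We claim neither the H\"older continuity of $\nabla u^*$ nor a rate in Theorem~\ref{th:unif}.

\section{Difference quotients across the scales}\label{sec:dq}

We treat the oscillating equation and the homogenized equation together, by considering
\begin{equation}\label{eq:gen}
-\di\big(A(x,\nabla u)+b(x)j(\nabla u)\big)=f .
\end{equation}
Here $A$ is a Carath\'eodory function, $\eps\Z^d$-periodic in $x$ and positively homogeneous of degree $p-1$ in $\xi$, and $A(x,\cdot)$ satisfies \eqref{eq:class}. We assume that $|b|\le\Lambda$ and $(A(x,\xi)+b(x)j(\xi))\cdot\xi\ge\Lambda^{-1}|\xi|^p$. In this section, constants depend only on $d$, $p$ and $\Lambda$, unless otherwise stated.

\subsection{A useful lemma}

\begin{lemma}\label{lem:step}
Let $|h|=1$ and let $A$ satisfy \eqref{eq:class} and $A(\cdot+h,\xi)=A(\cdot,\xi)$. Let $u$ solve $\di(A(x,\nabla u)+g)=0$ in $B_K$. Assume that $\int_{B_K}|g|^{p'}\le K^{-2}$ and that, for some $\alpha\in(0,1]$ and $H\ge1$,
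\[
\int_B|\nabla u|^p+[u]_{\mathcal C^{0,\alpha}(B)}\le H\quad\text{for every ball $B\subset B_K$ of radius one.}
\]
Set $\beta_0:=1/(p+d/\alpha)$. If $K\ge K_0(d,p,\Lambda,\alpha,H)$, then
\[
\inf_{B_{K-2}}D_{2h}u-(d+1)K^{-\beta_0}\le D_hu(0)\le\sup_{B_{K-2}}D_{2h}u+(d+1)K^{-\beta_0}.
\]
\end{lemma}

\begin{proof}
Constants may here depend on $\alpha$ and $H$. It suffices to prove the upper bound, since $-u$ solves an equation of the same type. Let $v:=D_hu$ and $k_0:=\sup_{B_{K-2}}D_{2h}u$, so that $v+v(\cdot+h)\le2k_0$. On $B_{K-3}$, the function $v$ is bounded by $C$ and uniformly H\"older continuous. We also have $k_0\ge-C$. Denote by $n(k,\rho)$ the number of cubes $z+[0,1)^d$, $z\in\Z^d$, that meet $\{v>k\}\cap B_\rho$. We set $\tau:=K^{-\beta_0}$ and $\sigma:=K/(2d+2)$, and we consider $k\ge k_0$ and $1\le\rho\le1+d\sigma$.

Suppose that $x\in B_\rho$ and $v(x)>k+\tau$. Then $v>k+\tau/2$ on $B(x,c\tau^{1/\alpha})$, and hence $v<k$ on the translate of this ball by $h$. Integration along segments parallel to $h$ gives
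\[
\int_{B(x,2)}|\nabla(v-k)_+|^p\ge c\,\tau^{p+d/\alpha}=cK^{-1}.
\]
We pick one such point in each cube that contains one. The balls $B(x,2)$ have bounded overlap, thus
\begin{equation}\label{eq:low}
n(k+\tau,\rho)\le CK\int_{B_{\rho+2}}|\nabla(v-k)_+|^p .
\end{equation}

Let $S:=A(x,\nabla u(\cdot+h))-A(x,\nabla u)$, so that $\di(S+g(\cdot+h)-g)=0$. We test this equation with $\eta^2(v-k)_+$, where $\eta$ is a cut-off function supported in $B_{\rho+\sigma}$, equal to one on $B_{\rho+2}$, with $|\nabla\eta|\le C/K$. By the second inequality in \eqref{eq:class},
\[
2\eta(v-k)_+|S||\nabla\eta|\le\tfrac12\eta^2\,S\cdot\nabla(v-k)_++C(v-k)_+^2|\nabla\eta|^2\big(|\nabla u|+|\nabla u(\cdot+h)|\big)^{p-2}.
\]
We use the first inequality in \eqref{eq:class}, and Young's inequality for the terms containing $g$. Since $(v-k)_+\le C$, we get
\begin{align*}
\int_{B_{\rho+2}}|\nabla(v-k)_+|^p&\le\frac C{K^2}\int_{\{v>k\}\cap B_{\rho+\sigma}}\big(1+|\nabla u|+|\nabla u(\cdot+h)|\big)^{p-2}+C\int_{B_K}|g|^{p'}\\
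&\le\frac C{K^2}\big(n(k,\rho+\sigma)+1\big).
\end{align*}
With \eqref{eq:low}, this yields $n(k+\tau,\rho)\le CK^{-1}(n(k,\rho+\sigma)+1)$. We start from $n(k_0,1+(d+1)\sigma)\le CK^d$ and iterate $d+1$ times. We find $n(k_0+(d+1)\tau,1)\le C/K<1$, so that $v(0)\le k_0+(d+1)\tau$.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop:dq}
There exist $C_*\ge1$ and $\beta>0$ such that the following holds. Let $u$ solve \eqref{eq:gen} in $B_2$, with $|u|\le1$ and $|f|\le1$, and set $\ell:=(\int_{B_2}|b|^{p'})^{1/d}$. Let $r,t\in\{2^m\eps,\ m\ge0\}$ satisfy $C_*\ell\le r\le t\le1/C_*$. Then, for $x\in B_1$ and $1\le i\le d$, we have $\osc_{B(x,r)}u\le C_*r$ and
\begin{equation}\label{eq:dq}
\inf_{B(x,\sqrt t)}D_{te_i}u-E\le D_{re_i}u(x)\le\sup_{B(x,\sqrt t)}D_{te_i}u+E,\qquad E:=C_*\big(t^\beta+(\ell/r)^\beta\big).
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1.} We claim that there is a constant $N\ge2\sqrt d$ such that, if $Nr\le1$, $m\ge1$ and $|D_{2re_i}u|\le m$ on $B(y,Nr)$ for all $i$, then
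\begin{equation}\label{eq:osc}
\osc_{B(y,Nr)}u\le Cmr .
\end{equation}
Indeed, any point of $B(y,Nr)$ is joined to $B(y,\sqrt d\,r)$ by at most $CN$ steps $\pm2re_i$ that stay in $B(y,Nr)$. By the H\"older estimate in \eqref{eq:DG},
\[
\osc_{B(y,Nr)}u\le\osc_{B(y,\sqrt d\,r)}u+CNmr\le CN^{-\alpha}\Big(\osc_{B(y,Nr)}u+Nr\Big)+CNmr .
\]
It remains to fix $N$ large.

\medskip
\underline{Step 2.} Let $K_r:=\min(r^{-s},(r/\ell)^s)$, where $s\in(0,\frac14]$ is chosen below. Suppose that $K:=K_r$ is large, that $m\ge1$, and that $|D_{2re_i}u|\le m$ on $B(x,2rK)$ for all $i$. We set $\widehat u(y):=u(x+ry)/(mr)$. By \eqref{eq:osc} and \eqref{eq:DG}, there is an exponent $q>p$ such that $\int_B|\nabla\widehat u|^q+[\widehat u]_{\mathcal C^{0,\alpha}(B)}\le C$ for each ball $B$ of radius one centered in $B_K$.

By homogeneity, $\di(A(x+ry,\nabla\widehat u)+g)=0$ in $B_K$, with $g:=b(x+r\cdot)j(\nabla\widehat u)+g_1e_1$. Here $g_1$ is the primitive of $rm^{1-p}f(x+r\cdot)$ in the first variable that vanishes for $y_1=0$. We have $|g_1|\le rK$ and $|b|\le\Lambda$, so H\"older's inequality gives
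\[
\int_{B_K}|g|^{p'}\le CK^d(\ell/r)^{d(1-p/q)}+CK^{d+p'}r^{p'}.
\]
Both $r$ and $\ell/r$ are at most $K^{-1/s}$. We fix $s$ so small that the right-hand side is at most $CK^{-3}$, hence at most $K^{-2}$. Since $r$ is a multiple of $\eps$, Lemma~\ref{lem:step} applies with $h=e_i$. It yields
\begin{equation}\label{eq:one}
\inf_{B(x,rK_r)}D_{2re_i}u-CmK_r^{-\beta_0}\le D_{re_i}u(x)\le\sup_{B(x,rK_r)}D_{2re_i}u+CmK_r^{-\beta_0}.
\end{equation}

\medskip
\underline{Step 3.} Let $c_0$ be a small constant. We say that a scale $r=2^k\eps$, $k\ge0$, is admissible if $\ell/c_0\le r\le c_0$. Then $K_r\ge c_0^{-s}$, so that Step 2 applies. Let $\beta:=s\beta_0$. Summing over the scales $r'$ between two admissible scales $r\le t$, we have
\[
\sum K_{r'}^{-\beta_0}\le C\big(t^\beta+(\ell/r)^\beta\big),\qquad\sum2r'K_{r'}\le Ct^{3/4}\le\sqrt t\le\tfrac14 .
\]
If there is an admissible scale, the largest one satisfies $r_0>c_0/2$, and $|D_{2r_0e_i}u|\le2/c_0$ on $B_{7/4}$. We now descend the scales. Each use of \eqref{eq:one} multiplies the bound $m$ by $1+CK_r^{-\beta_0}$ and reduces the radius of the ball by $2rK_r$. Therefore $|D_{re_i}u|+|D_{2re_i}u|\le C$ on $B_{3/2}$ for every admissible $r$. The bound on the oscillation follows from \eqref{eq:osc}. Summing \eqref{eq:one}, now with $m=C$, gives \eqref{eq:dq}.
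\end{proof}

For the homogenized equation, we have $b=0$, and the period and the orthonormal basis are arbitrary.

\begin{corollary}\label{cor:dq}
Let $u$ solve $-\di a^*(\nabla u)=f$ in $B_2$, with $|u|\le H$ and $|f|\le H$. Constants may depend on $H$.
\begin{enumerate}[label=(\roman*)]
\item We have $|\nabla u|\le C$ in $B_1$. If $|e|=1$, $t\le1/C$, $k\ge0$ is an integer and $x\in B_1$, then
\[
\inf_{B(x,\sqrt t)}D_{te}u-Ct^\beta\le D_{2^{-k}te}u(x)\le\sup_{B(x,\sqrt t)}D_{te}u+Ct^\beta .
\]
\item If a sequence $(u_n)$ of such solutions, with right-hand sides $|f_n|\le H$, converges uniformly in $B_2$ to an affine function with gradient $\xi$, then $\nabla u_n\to\xi$ in $L^\infty(B_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (i) is Proposition~\ref{prop:dq}, applied to a multiple of $u$ with $\eps=2^{-k}t$. For (ii), we let $k\to\infty$ in (i). This gives $\limsup_n\|\partial_eu_n-\xi\cdot e\|_{L^\infty(B_1)}\le Ct^\beta$, and $t$ is arbitrarily small.
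\end{proof}

\section[The homogenized energy]{The homogenized energy: proof of Theorem~\ref{th:hess}}\label{sec:energy}

We fix $\xi\in\R^d$ and work on the torus $\R^d/\Z^d$. We write $V:=V_\xi$ and $\rho:=|V|$, and we consider the open set $\mathcal O:=\{\rho>0\}$. On $\mathcal O$ the cell problem is locally uniformly elliptic. By \textbf{(A2)} and the method of difference quotients, $V\in H^1_{\loc}(\mathcal O)$.

\subsection{The critical set has zero capacity}

For $\delta\in(0,1)$, we choose a non-decreasing function $\chi_\delta\in\mathcal C^1([0,\infty))$ that vanishes near $0$, equals $1$ on $[\delta,\infty)$ and satisfies $s\chi_\delta'(s)\le\delta$. This is possible because $1/s$ is not integrable at $0$.

\begin{lemma}\label{lem:cap}
If $p\ge\max(d,4)$, then $\displaystyle\int_Q\rho^{p-2}\big|\nabla(\chi_\delta(\rho))\big|^2\le C\delta$, where $C$ does not depend on $\delta$.
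\end{lemma}

\begin{proof}
On $\mathcal O$, let $S:=\nabla V$, which is a symmetric matrix, and let
\[
n:=V/\rho,\qquad s_1:=Sn\cdot n,\qquad s_2:=|Sn-s_1n|,\qquad P:=(p-1)s_1^2+s_2^2 .
\]
We have $\nabla\rho=Sn$, thus $s_1^2\le|\nabla\rho|^2\le P$. The cell problem reads
\[
\tr S=-(p-2)s_1-\gamma,\qquad\gamma:=\nabla a^{\per}\cdot V/a^{\per},\qquad|\gamma|\le C\rho .
\]
Let $g\in\mathcal C^1([0,\infty))$ vanish near $0$. Integrating the divergence of $g(\rho)(SV-(\tr S)V)$, we obtain
\begin{equation}\label{eq:boch}
\int_Qg(\rho)\big(|S|^2-(\tr S)^2\big)+\rho g'(\rho)\big(|Sn|^2-s_1\tr S\big)=0 .
\end{equation}
The computation is made on mollifications of $V$. They converge uniformly, and in $H^1$ near the support of $g(\rho)$, which justifies \eqref{eq:boch}.

The second bracket in \eqref{eq:boch} equals $P+\gamma s_1$. For the first one, we apply the Cauchy--Schwarz inequality to the trace of $S$ on $n^\perp$:
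\begin{align*}
|S|^2-(\tr S)^2&\ge s_1^2+2s_2^2+\frac{(\tr S-s_1)^2}{d-1}-(\tr S)^2\\
&\ge\Big(1+\frac{(p-1)^2}{d-1}-(p-2)^2\Big)s_1^2+2s_2^2-C(\rho|s_1|+\rho^2).
\end{align*}
Since $p\ge d$, the coefficient of $s_1^2$ is at least $p-(p-2)^2=-(p-4)(p-1)$. Hence
\[
|S|^2-(\tr S)^2\ge-(p-4)P-C(\rho|\nabla\rho|+\rho^2).
\]
We take $g(s)=s^{p-4}\chi(s)$, where $\chi$ is non-decreasing, of class $\mathcal C^1$, and vanishes near $0$. The terms $(p-4)g(\rho)P$ cancel in \eqref{eq:boch}, and there remains
\begin{equation}\label{eq:boch2}
\int_Q\rho^{p-3}\chi'(\rho)|\nabla\rho|^2\le C\int_Q\rho^{p-4}\big(\chi(\rho)+\rho\chi'(\rho)\big)\big(\rho|\nabla\rho|+\rho^2\big).
\end{equation}

We first choose $\chi(s)=s^2\chi_\delta(s)$, for which $\chi\le s\chi'$ and $2s\chi_\delta\le\chi'\le3s$. By Young's inequality, the left-hand side of \eqref{eq:boch2} is bounded independently of $\delta$. Thus $\int_{\mathcal O}\rho^{p-2}|\nabla\rho|^2\le C$. As $p\ge4$ and $\rho$ is bounded, it follows that $\int_{\mathcal O}\rho^{p-3}|\nabla\rho|\le C$. We then choose $\chi=\chi_\delta$. The right-hand side of \eqref{eq:boch2} is now bounded, and the lemma follows from $\rho\chi_\delta'(\rho)\le\delta$.
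\end{proof}

\subsection{Proof of Theorem~\ref{th:hess}}

Let $J(z):=|z|^{p-2}\Id+(p-2)|z|^{p-4}z\otimes z$ be the Jacobian matrix of $j$. The matrix $J_0:=a^{\per}J(V)$ is comparable to $\rho^{p-2}\Id$. For $\eta\in\R^d$ and $\delta>0$, we define
\begin{gather*}
M(\eta,\eta):=\inf_{\phi\in H^1_{\per}}\int_QJ_0(\eta+\nabla\phi,\eta+\nabla\phi),\\
M_\delta(\eta,\eta):=\inf_{\phi\in H^1_{\per}}\int_{Q\cap\{\rho>\delta\}}J_0(\eta+\nabla\phi,\eta+\nabla\phi).
\end{gather*}
These are squared distances to a linear subspace for a Hilbert seminorm, hence quadratic forms. We have $0\le M_\delta\le M$, and $M_\delta$ increases when $\delta$ decreases.

\medskip
\underline{Step 1.} We show that $M_\delta\to M$ when $\delta\to0$. Fix $\eta$, and let $\phi_k$ realize $M_{1/k}(\eta,\eta)$ up to an error $1/k$. The gradients $\nabla\phi_k$ are bounded in $L^2_{\loc}(\mathcal O)$. We subtract a constant from $\phi_k$ on each connected component of $\mathcal O$, and we extract a subsequence that converges weakly in $H^1_{\loc}(\mathcal O)$ to some $\phi$. By lower semicontinuity,
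\begin{equation}\label{eq:lsc}
\int_{\mathcal O}J_0(\eta+\nabla\phi,\eta+\nabla\phi)\le\lim_{\delta\to0}M_\delta(\eta,\eta).
\end{equation}
Let $\phi^N$ be the truncation of $\phi$ at the levels $\pm N$. The function $\chi_\delta(\rho)\phi^N$, extended by zero, belongs to $H^1_{\per}$. We use it in the definition of $M$, noting that $J_0=0$ outside $\mathcal O$. By Lemma~\ref{lem:cap} and dominated convergence, its energy tends to the left-hand side of \eqref{eq:lsc} when $\delta\to0$ and then $N\to\infty$. This proves the claim.

Since $0\le M-M_\delta\le M$, the matrix $M-M_\delta$ vanishes on the kernel of $M$. Given $\theta\in(0,1)$, we can therefore fix $\delta$ such that $M_\delta\ge(1-\theta)M$.

\medskip
\underline{Step 2.} Let $\xi'$ and $\xi'+\eta$ be close to $\xi$, and set $R:=F(\xi'+\eta)-F(\xi')-a^*(\xi')\cdot\eta$. By Taylor's formula and the cell problem for $V_{\xi'}$,
\[
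R=\min_{Z=\eta+\nabla\phi}\ \int_Qa^{\per}\int_0^1(1-s)\,J(V_{\xi'}+sZ)(Z,Z)\,ds ,
\]
where $\phi\in W^{1,p}_{\per}(Q)$. The minimum is attained at $Z=V_{\xi'+\eta}-V_{\xi'}$. For this field, $V_{\xi'}+sZ$ is uniformly close to $V$ by \eqref{eq:V}. Thus $J(V_{\xi'}+sZ)\ge(1-\theta)J(V)$ on $\{\rho>\delta\}$, and
\[
2R\ge(1-\theta)M_\delta(\eta,\eta)\ge(1-\theta)^2M(\eta,\eta).
\]

For the upper bound, we fix smooth periodic functions $\phi_1,\dots,\phi_d$ such that the field $Z_\eta:=\eta+\sum_i\eta_i\nabla\phi_i$ satisfies $\int_QJ_0(Z_\eta,Z_\eta)\le M(\eta,\eta)+\theta|\eta|^2$ for all $\eta$. It suffices to approximate the orthogonal projections that define $M(e_i,e_i)$. We use $Z_\eta$ as a competitor. By \eqref{eq:V} and the continuity of $J$, we get $2R\le M(\eta,\eta)+2\theta|\eta|^2$ when $\xi'$ and $\xi'+\eta$ are close enough to $\xi$.

Consequently, $(1-\theta)^2M\le\nabla^2F\le M+2\theta\Id$ in the sense of distributions, in a ball centered at $\xi$. Since $\xi$ and $\theta$ are arbitrary, $\nabla^2F$ has an essential limit at every point, and hence is continuous. We conclude that $\nabla^2F(\xi)=M$ and that \eqref{eq:H} holds.\qed

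\section[Regularity of the homogenized solution]{Regularity of the homogenized solution: proof of Theorem~\ref{th:reg}}\label{sec:reg}

\subsection{Preliminary lemmas}

In this subsection and the next one, $p\ge\max(d,4)$. We only use that $F$ is homogeneous and of class $\mathcal C^2$, and that it satisfies \eqref{eq:class} and \eqref{eq:H}.

Suppose that $u$ is a Lipschitz entire solution of $\di a^*(\nabla u)=0$ which is not affine. Let $\mathcal K$ be the closed convex hull of the essential range of $\nabla u$, and let $\xi$ maximize $F$ on $\mathcal K$. Then $\xi\ne0$. We set
\[
e:=\frac{\nabla F(\xi)}{|\nabla F(\xi)|},\qquad M:=\nabla^2F(\xi),\qquad G:=F(\xi+\cdot),\qquad\mathcal K_0:=\mathcal K-\xi .
\]
By strict convexity of $F$,
\begin{equation}\label{eq:exposed}
0\in\mathcal K_0,\qquad\eta\cdot e<0\quad\text{for all }\eta\in\mathcal K_0\setminus\{0\}.
\end{equation}
Euler's identity gives $M\xi=(p-1)\nabla F(\xi)$. By the Cauchy--Schwarz inequality for $M$, there is therefore $c_0>0$ such that
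\begin{equation}\label{eq:fast}
M(z,z)\ge c_0(z\cdot e)^2\quad\text{for all }z\in\R^d .
\end{equation}
It is essential that the same vector $e$ appears in \eqref{eq:exposed} and in \eqref{eq:fast}. We write $x':=x-(x\cdot e)e$.

Let $\mathcal S$ be the set of Lipschitz entire solutions $U$ of $\di\nabla G(\nabla U)=0$ such that $\nabla U\in\mathcal K_0$ almost everywhere. It contains $U_0(x):=u(x)-u(0)-\xi\cdot x$. It is invariant under translations, addition of constants, the dilations $U(r\cdot)/r$ and the symmetry $-U(-\cdot)$. By Lemma~\ref{lem:limit}, it is closed under locally uniform convergence. Corollary~\ref{cor:dq} applies to $U+\xi\cdot x$ for $U\in\mathcal S$. Every element of $\mathcal S$ is non-increasing in the direction $e$, so that
\[
v_t[U]:=-D_{te}U\ge0\qquad\text{for }t>0 .
\]

\begin{lemma}\label{lem:half}
If $U\in\mathcal S$ vanishes on the half-line $\{se,\ s\ge0\}$, then $U=0$.
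\end{lemma}

\begin{proof}
Fix $x$, and let $\eta_s\in\mathcal K_0$ maximize $\eta\cdot(se-x)$. This maximum is non-negative, so $\eta_s\cdot e\ge-C/s$, and $\eta_s\to0$ when $s\to\infty$ by \eqref{eq:exposed}. Since
\[
-U(x)=U(se)-U(x)\le\eta_s\cdot(se-x)\le|\eta_s||x|,
\]
we obtain $U\ge0$ in $\R^d$.

Suppose that $U(-Le)>0$ for some $L>0$. Let $\psi(x):=1-x\cdot e-\Gamma|x'|^2$, and consider the bounded open set $\mathcal P:=\{\psi>0,\ x\cdot e>-L\}$. We fix $\Gamma$ so large that $U$ has a positive lower bound on the flat face of $\mathcal P$. For $N\ge3$ and $\tau>0$, we have in $\mathcal P$
\[
\di\nabla G\big(\tau\nabla\psi^N\big)=\tau N\psi^{N-2}\Big[(N-1)\nabla^2G(\nabla\psi,\nabla\psi)+\psi\tr\big(\nabla^2G\,\nabla^2\psi\big)\Big],
\]
where $\nabla^2G$ is evaluated at $\tau\nabla\psi^N$. For fixed $N$ and small $\tau$, this matrix lies between $M/2$ and $M+\Id$. Since $\nabla\psi\cdot e=-1$, it follows from \eqref{eq:fast} that the bracket is non-negative if we take first $N$ large and then $\tau$ small. We may also assume that $\tau\psi^N\le U$ on $\partial\mathcal P$. The comparison principle gives $U(0)\ge\tau$, a contradiction.

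Thus $U$ vanishes on the whole line $\R e$. The first part of the proof, applied to $-U(-\cdot)$, gives $U\le0$.
\end{proof}

For $U\in\mathcal S$ and $t>0$, the Lipschitz function $v=v_t[U]$ solves
\begin{equation}\label{eq:lin}
\di(\mathsf A\nabla v)=0,\qquad\mathsf A(x):=\int_0^1\nabla^2G\big((1-s)\nabla U(x)+s\nabla U(x+te)\big)\,ds ,
\end{equation}
and $0\le\mathsf A\le C\,\Id$. We now show that $\mathsf A$ is close to $M$ where $v$ is small.

\begin{lemma}\label{lem:coef}
For every $\theta\in(0,1)$, there exists $\kappa(\theta)>0$, independent of $U\in\mathcal S$ and of $t>0$, such that
\[
(1-\theta)M\le\mathsf A\le M+\theta\,\Id\quad\text{almost everywhere in }\{v_t[U]<\kappa(\theta)\}.
\]
\end{lemma}

\begin{proof}
In view of \eqref{eq:H}, it suffices to prove the following: for every $\delta>0$, if $v_t[U](x)$ is small enough, then $|\nabla U|\le\delta$ almost everywhere in a neighbourhood of $x$ and of $x+te$. The function $-U(x+te-\cdot)$ belongs to $\mathcal S$ and exchanges the roles of these two points, so we only consider the point $x$.

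If the claim fails, we find after translation and dilation a sequence $U_n\in\mathcal S$ such that $U_n(0)=0$, $v_n[U_n](0)\le n^{-2}$ and $\|\nabla U_n\|_{L^\infty(B_1)}>\delta$. By monotonicity, $-1/n\le U_n\le0$ on the segment $[0,ne]$. A subsequence converges locally uniformly to an element of $\mathcal S$ that vanishes on a half-line. This limit is zero by Lemma~\ref{lem:half}, which contradicts Corollary~\ref{cor:dq} (ii).
\end{proof}

The next lemma is the key point. It states that a single segment is enough.

\begin{lemma}\label{lem:segment}
Let $U\in\mathcal S$. If $v_t[U]$ vanishes at one point for some $t>0$, then $U$ is constant.
\end{lemma}

\begin{proof}
We write $v:=v_t[U]$ and we assume that $v(0)=0$. If $v(Le)=0$ for all $L>0$, then $U$ is constant on a half-line and Lemma~\ref{lem:half} concludes. We therefore suppose that $v(Le)>0$ for some $L>0$. We shall prove that $v^{-d}$ is integrable near the origin. This is absurd, since $0\le v(x)\le C|x|$.

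\medskip
\underline{Step 1. The weight.} Let $\psi(x):=1+x\cdot e-\Gamma|x'|^2$ and $\mathcal P:=\{\psi>0,\ x\cdot e<L\}$. We fix $\Gamma$ so large that $v$ is positive on the closure of the flat face of $\mathcal P$. We choose a smooth function $\chi=\chi(x\cdot e)$ with values in $[0,1]$, which vanishes for $x\cdot e\ge L$ and equals one near the origin, and such that $v$ has a positive lower bound on $\mathcal P\cap\{\chi\ne1\}$. For $N\ge3$, we set $\zeta:=\psi_+^N\chi$ and, in $\mathcal P$, $X:=N\nabla\psi/\psi$.

By \eqref{eq:fast}, we have $M(\nabla\psi,\nabla\psi)\ge c_0$. Moreover,
\[
\di(MX)=N\psi^{-1}\tr(M\nabla^2\psi)-N\psi^{-2}M(\nabla\psi,\nabla\psi).
\]
There is thus a constant $C_1$, independent of $N$, such that in $\mathcal P$
\begin{equation}\label{eq:X}
|X|^2\le C_1M(X,X),\qquad|\di(MX)|\le\frac{C_1}NM(X,X).
\end{equation}
We now fix $N\ge3$ and $\theta\in(0,1)$ such that
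\begin{equation}\label{eq:choice}
1-\frac{C_1}N>\frac d{d+\frac12},\qquad\frac{1+C_1\theta}{1-\theta}\le\Big(\frac{d+1}{d+\frac12}\Big)^2 .
\end{equation}
For $\delta\in(0,1)$, we define
\[
\varphi:=(v+\delta)^{-d},\qquad Y:=\frac{\nabla v}{v+\delta},\qquad I:=\int_{\mathcal P}\varphi\,\zeta\,M(X,X).
\]
Below, $O(1)$ denotes quantities that are bounded independently of $\delta$. The function $\zeta|X|^2$ is bounded, and so are $\varphi$ and $Y$ on any set where $v$ has a positive lower bound. Hence the terms containing $\nabla\chi$, as well as the integrals over $\{v\ge\kappa(\theta)\}$, are $O(1)$.

\medskip
\underline{Step 2. The equation.} We test \eqref{eq:lin} with $(v+\delta)^{-d-1}\zeta$:
\[
(d+1)\int\varphi\zeta\,\mathsf A(Y,Y)=\int\varphi\zeta\,\mathsf A(Y,X)+O(1).
\]
Young's inequality gives $(d+1)^2\int\varphi\zeta\,\mathsf A(Y,Y)\le\int\varphi\zeta\,\mathsf A(X,X)+O(1)$. On $\{v<\kappa(\theta)\}$, Lemma~\ref{lem:coef} and \eqref{eq:X} yield
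\[
\mathsf A(Y,Y)\ge(1-\theta)M(Y,Y),\qquad\mathsf A(X,X)\le(1+C_1\theta)M(X,X).
\]
By \eqref{eq:choice}, we obtain
\begin{equation}\label{eq:Y}
\int\varphi\zeta\,M(Y,Y)\le\big(d+\tfrac12\big)^{-2}I+O(1).
\end{equation}

\medskip
\underline{Step 3. An integration by parts.} The field $\varphi\zeta MX$ is Lipschitz and compactly supported, and $\nabla\varphi=-d\,\varphi Y$. Its divergence has zero integral, that is,
\[
\int\varphi\zeta\Big(M(X,X)+\di(MX)\Big)=d\int\varphi\zeta\,M(Y,X)+O(1).
\]
We bound the left-hand side from below by \eqref{eq:X}. On the right-hand side, we use \eqref{eq:Y} and
\[
2M(Y,X)\le(d+\tfrac12)M(Y,Y)+(d+\tfrac12)^{-1}M(X,X).
\]
This gives
\[
\Big(1-\frac{C_1}N\Big)I\le\frac d{d+\frac12}\,I+O(1).
\]
By \eqref{eq:choice}, $I=O(1)$. Since $\zeta M(X,X)$ has a positive lower bound near the origin, letting $\delta\to0$ shows that $v^{-d}$ is integrable there. This is the desired contradiction.
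\end{proof}

It remains to produce a segment whose length is comparable to its distance to the origin.

\begin{lemma}\label{lem:long}
There exist $c_1>0$, radii $R_n\to\infty$ and points $x_n\in B_1$ such that the functions $U_n:=U_0(R_n\cdot)/R_n$ satisfy $v_{c_1}[U_n](x_n)\to0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be small. All constants below are independent of $\kappa$.

\medskip
\underline{Step 1. A polynomial lower bound in measure.} By the definition of $\mathcal K$ and \eqref{eq:exposed}, the essential supremum of $\partial_eU_0$ is zero. We can thus find $r>0$ and $x_0$ such that $v_r[U_0](x_0)<\kappa$. Let $t:=\kappa^{1/\beta}$ and $R:=2^kr/t$, where the integer $k\ge0$ is so large that $R>\max(|x_0|,1/\kappa)$. We set $U:=U_0(R\cdot)/R$ and $v:=v_t[U]$.

By Corollary~\ref{cor:dq} (i), $v\le C\kappa$ at some point of $B_2$. The Lipschitz constant of $v$ is at most $C/t$. Hence $v<\kappa':=C\kappa$, with a larger constant, on a ball of radius $\kappa t$ contained in $B_3$. Define
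\[
\mu_i:=\big|\{v<2^i\kappa'\}\cap B_{3\cdot2^i}\big| .
\]
We have $\mu_0\ge c\,\kappa^{d(1+1/\beta)}$ and $\mu_i\le C2^{id}$. For $i_0:=\lfloor\frac12\log_2(1/\kappa)\rfloor$, it follows that $\mu_{i_0}\le C_0^{i_0}\mu_0$ for some constant $C_0$. There is therefore an index $i<i_0$ such that $\mu_{i+1}\le C_0\mu_i$. We set $m:=2^{i+1}\kappa'\le C\sqrt\kappa$ and $\rho:=3\cdot2^i$.

\medskip
\underline{Step 2. Selection of a segment.} For small $\kappa$, Lemma~\ref{lem:coef} and \eqref{eq:fast} give $\mathsf A\ge\frac{c_0}2\,e\otimes e$ on $\{v<m\}$. The Caccioppoli inequality for \eqref{eq:lin}, applied to the function $(m-v)_+\le m$, yields
\begin{equation}\label{eq:cacc}
\int_{B_{3\rho/2}}|\partial_e(m-v)_+|^2\le Cm^2\rho^{-2}\mu_{i+1}\le Cm^2\rho^{-2}\mu_i .
\end{equation}
Let $c_1\in(0,\frac12)$ and $E:=\{v<m/2\}\cap B_\rho$, so that $|E|=\mu_i>0$. Suppose that, for every $x\in E$, the function $v$ reaches the value $m$ on the segment $[x,x+c_1\rho e]$. Then, for almost every $x\in E$,
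\[
\frac{m^2}4\le c_1\rho\int_0^{c_1\rho}|\partial_e(m-v)_+|^2(x+se)\,ds .
\]
Integrating over $E$ and using \eqref{eq:cacc}, we get $1\le Cc_1^2$. We fix $c_1$ so small that this is false. There is thus $x\in B_\rho$ such that $v<m$ on $[x,x+c_1\rho e]$.

We sum the values of $v$ at the points $x+lte$, for the integers $0\le l\le c_1\rho/t$. Since $U$ is non-increasing in the direction $e$, we find
\[
U(x)-U(x+c_1\rho e)\le m(c_1\rho+t)\le C\sqrt\kappa\,\rho .
\]
The lemma follows by letting $\kappa\to0$ along a sequence, with the radii $R\rho$ and the points $x/\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg} (i) when $p\ge\max(d,4)$}

Up to a subsequence, the functions $U_n$ of Lemma~\ref{lem:long} converge locally uniformly to some $U\in\mathcal S$, and $x_n\to x$. We have $v_{c_1}[U](x)=0$, so $U$ is constant by Lemma~\ref{lem:segment}. Corollary~\ref{cor:dq} (ii) then gives
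\[
\|\nabla u-\xi\|_{L^\infty(B_{R_n})}=\|\nabla U_n\|_{L^\infty(B_1)}\longrightarrow0 .
\]
Hence $u$ is affine, contrary to our assumption.\qed

\subsection{Proof of Theorem~\ref{th:reg} (i) when $p\le4$}

Let $|\eta|\le|\xi|=1$, $z:=\xi-\eta$ and $Z:=V_\xi-V_\eta$. Both $V_\xi$ and $Z$ are periodic and curl-free, and $a^{\per}j(V_\xi)$ is divergence-free. Thus
\[
\xi\wedge z=\int_QV_\xi\wedge Z,\qquad a^*(\xi)\cdot z=\int_Qa^{\per}j(V_\xi)\cdot Z .
\]
These two quantities control $|z|$, because $a^*(\xi)\cdot\xi\ge c$. Since $V_\xi$ is bounded and $(p-2)/2\le1$, we obtain from \eqref{eq:cell} and \eqref{eq:j} that
\[
|z|^2\le C\Big(\int_Q|V_\xi||Z|\Big)^2\le C\int_Q|V_\xi|^{p-2}|Z|^2\le C\big(a^*(\xi)-a^*(\eta)\big)\cdot z .
\]
By homogeneity and \eqref{eq:class}, $c|\xi|^{p-2}\Id\le\nabla^2F(\xi)\le C|\xi|^{p-2}\Id$ almost everywhere. The classical estimate \eqref{eq:auto} applies. For a Lipschitz entire solution, it gives $[\nabla u]_{\mathcal C^{0,\alpha}(B_R)}\le CR^{-\alpha}$ for all $R$, and $u$ is affine.\qed

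\subsection{Proof of Theorem~\ref{th:reg} (ii)}

Let $u_n$ be solutions as in the statement, with right-hand sides $f_n$. Let $x_n\in B_{1/2}$ and $r_n\to0$. By Corollary~\ref{cor:dq} (i), the functions $(u_n(x_n+r_n\cdot)-u_n(x_n))/r_n$ are uniformly Lipschitz on balls that exhaust $\R^d$. They solve the homogenized equation with right-hand sides bounded by $r_n$. By Lemma~\ref{lem:limit} and point (i), a subsequence converges locally uniformly to an affine function. By Corollary~\ref{cor:dq} (ii), the essential oscillation of $\nabla u_n$ on $B(x_n,r_n)$ tends to zero along this subsequence. The sequences being arbitrary, this proves the existence of a common modulus of continuity. The statement on $u^*$ follows from its local boundedness and a rescaling.\qed

\section[Entire solutions]{Entire solutions: proof of Theorem~\ref{th:liouville}}\label{sec:entire}

\subsection{Limits at the microscale}

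Assumption \textbf{(A5)} is not needed until Subsection~\ref{sub:liouville}. For $z\in\R^d$ and $\eps>0$, we consider
\begin{equation}\label{eq:shift}
-\di\Big(a\big(z+\tfrac x\eps\big)j(\nabla u)\Big)=f .
\end{equation}
This equation is of the form \eqref{eq:gen}, and $\ell\le\ell_0\eps$ with $\ell_0:=(\int_{\R^d}|\widetilde a|^{p'})^{1/d}$. Let $u$ be a solution in $B_2$ with $|u|\le1$ and $|f|\le1$. We apply Proposition~\ref{prop:dq} with $r$ a fixed multiple of $\eps$, and then \eqref{eq:C1a} at the scale $\eps$. For $\eps$ smaller than a constant, this gives
\begin{equation}\label{eq:lip}
|\nabla u|\le C\quad\text{in }B_1 .
\end{equation}

\begin{definition}
A Lipschitz function $U$ on $\R^d$ has slope $\xi$ if $\|D_{2^ke_i}U-\xi_i\|_{L^\infty(\R^d)}\to0$ when the integer $k$ tends to infinity, for $1\le i\le d$.
\end{definition}

\begin{lemma}\label{lem:micro}
Let $u_n$ solve \eqref{eq:shift} in an open set $O$, with parameters $\eps_n\to0$ and $z_n$, and with right-hand sides bounded in $L^\infty(O)$. Assume that $u_n\to\overline u$ locally uniformly, that $x_n\to x_0\in O$, and that $\overline u$ is of class $\mathcal C^1$ near $x_0$. Set $\xi:=\nabla\overline u(x_0)$ and
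\[
U_n(y):=\eps_n^{-1}\big(u_n(x_n+\eps_ny)-u_n(x_n)\big).
\]
Then $(U_n)$ is relatively compact in $\mathcal C^1_{\loc}(\R^d)$. Each limit $U$ is Lipschitz and has slope $\xi$. More precisely, for every $r=2^k\ge C_*\ell_0$ with $k\ge0$,
\begin{equation}\label{eq:slope}
|D_{re_i}U-\xi_i|\le C(\ell_0/r)^\beta\quad\text{in }\R^d .
\end{equation}
\end{lemma}

\begin{proof}
After a translation, a fixed dilation and the multiplication by a constant, we may assume that $x_0=0$, that $B_2\subset O$, and that $u_n$ and the right-hand sides are bounded by one in $B_2$. The compactness and the Lipschitz bound follow from \eqref{eq:lip} and \eqref{eq:C1a}. Fix a small $t>0$, and choose $t_n\in[t,2t)$ of the form $2^m\eps_n$. We apply \eqref{eq:dq} at the point $x_n+\eps_ny$, with the scales $r\eps_n$ and $t_n$, and we let $n\to\infty$:
\[
|D_{re_i}U(y)-\xi_i|\le\sup_{B_{3\sqrt t}}|\nabla\overline u-\xi|+Ct^\beta+C(\ell_0/r)^\beta .
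\]
We conclude by letting $t\to0$.
\end{proof}

By \eqref{eq:Phi} and the boundedness of $w_\xi^{\per}$, the functions $\eps(\Phi_\xi(\cdot/\eps)-\Phi_\xi(0))$ converge locally uniformly to $\xi\cdot x$, and they are bounded by $C|\xi|$ in $B_2$. Lemma~\ref{lem:micro} with $x_n=0$ shows that, for large $r=2^k$,
\begin{equation}\label{eq:slopePhi}
|D_{re_i}\Phi_\xi-\xi_i|\le C|\xi|\,r^{-\beta}\quad\text{in }\R^d .
\end{equation}

\subsection{The slope determines the solution}

\begin{lemma}\label{lem:unique}
Let $U$ be a Lipschitz entire solution of \eqref{eq:micro} with slope $\xi$. Then $\nabla U=\nabla\Phi_\xi$. If $\widetilde a=0$, this means that $\nabla U=V_\xi$.
\end{lemma}

\begin{proof}
\underline{Step 1. The case $\widetilde a=0$.} Since $U$ is Lipschitz and has slope $\xi$, the functions $\eps U(\cdot/\eps)$ converge locally uniformly to $\xi\cdot x$. We apply Lemma~\ref{lem:micro} to them with $x_n=0$. As $\ell_0=0$, we can take $r=1$ in \eqref{eq:slope}. Hence $U-\xi\cdot y$ is periodic, and $\nabla U=V_\xi$ by uniqueness in the cell problem.

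\medskip
\underline{Step 2. Behaviour at infinity.} By \textbf{(A2)} and \textbf{(A3)}, $\widetilde a$ tends to zero at infinity. Let $k_n\in\Z^d$ with $|k_n|\to\infty$. By \eqref{eq:C1a}, a subsequence of $U(k_n+\cdot)-U(k_n)$ converges in $\mathcal C^1_{\loc}$ to a solution of the periodic equation with slope $\xi$. Step 1 shows that
\begin{equation}\label{eq:infty}
\nabla U(y)-V_\xi(y)\longrightarrow0\quad\text{when }|y|\to\infty .
\end{equation}
In particular, for $h\in\Z^d$, the function $\omega_h:=U(\cdot+h)-U-\xi\cdot h$ tends to zero at infinity.

\medskip
\underline{Step 3. Finite energy.} We have $\di\big(a^{\per}[j(\nabla U(\cdot+h))-j(\nabla U)]+g_h\big)=0$, where
\[
g_h:=\widetilde a(\cdot+h)j(\nabla U(\cdot+h))-\widetilde a\,j(\nabla U)
\]
is bounded in $L^{p'}(\R^d)$ uniformly in $h$. For $\tau>0$, let $T_\tau(s):=\operatorname{sgn}(s)(|s|-\tau)_+$. The function $T_\tau(\omega_h)$ has compact support and is an admissible test function. By \eqref{eq:j},
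\[
\int_{\{|\omega_h|>\tau\}}\big(|\nabla U(\cdot+h)|+|\nabla U|\big)^{p-2}|\nabla\omega_h|^2\le C\Big(\int_{\{|\omega_h|>\tau\}}|\nabla\omega_h|^p\Big)^{1/p}.
\]
The left-hand side dominates $\int_{\{|\omega_h|>\tau\}}|\nabla\omega_h|^p$, so it is bounded independently of $\tau$ and $h$. We let $\tau\to0$ and then $|h|\to\infty$. By \eqref{eq:infty} and Fatou's lemma, the field $Z:=\nabla U-V_\xi$ satisfies
\begin{equation}\label{eq:energy}
Z\in L^p(\R^d),\qquad\varrho\,Z\in L^2(\R^d),\qquad\text{where }\varrho:=|V_\xi|^{\frac{p-2}2}.
\end{equation}

\medskip
\underline{Step 4. Uniqueness.} By \eqref{eq:slopePhi}, Steps 2 and 3 also apply to $\Phi_\xi$. Set $\widetilde Z:=\nabla\Phi_\xi-V_\xi$, $v:=U-\Phi_\xi$ and $S:=a(j(\nabla U)-j(\nabla\Phi_\xi))$. The field $S$ is divergence-free, and \eqref{eq:j} gives
\begin{equation}\label{eq:S}
|S|\le C\varrho^2|\nabla v|+C\big(|Z|+|\widetilde Z|\big)^{p-1}.
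\end{equation}
Since $\varrho$ is periodic, \eqref{eq:energy} and \eqref{eq:S} imply that $S\cdot\nabla v(\cdot+h)$ is integrable for all $h\in\Z^d$. The function $v(\cdot+h)-v$ tends to zero at infinity. We test $\di S=0$ with $T_\tau(v(\cdot+h)-v)$ and let $\tau\to0$:
\[
\int_{\R^d}S\cdot\nabla v=\int_{\R^d}S\cdot\nabla v(\cdot+h).
\]
When $|h|\to\infty$, the translates of $|\nabla v|$ and of $\varrho|\nabla v|$ tend weakly to zero in $L^p$ and in $L^2$ respectively. By \eqref{eq:S}, the right-hand side tends to zero. Thus $\int S\cdot\nabla v=0$, and $\nabla v=0$ by \eqref{eq:j}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:liouville}}\label{sub:liouville}

The functions $\eps u(\cdot/\eps)$ solve \eqref{eq:shift} with $z=0$ and $f=0$, and they are bounded in $B_2$. By \eqref{eq:lip}, $u$ is Lipschitz on $\R^d$. Along a sequence $\eps_n\to0$, these functions converge locally uniformly to a Lipschitz entire solution of the homogenized equation, by Lemma~\ref{lem:limit}. This limit is affine by Theorem~\ref{th:reg} (i). Let $\xi$ be its gradient. Lemma~\ref{lem:micro} with $x_n=0$ shows that $u$ has slope $\xi$, and Lemma~\ref{lem:unique} concludes the proof.\qed

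\section[Uniform convergence]{Uniform convergence: proof of Theorems~\ref{th:unif} and~\ref{th:large}}\label{sec:unif}

Both theorems follow from the next proposition, which holds for every $p\ge2$.

\begin{proposition}\label{prop:pointwise}
Under the assumptions of Lemma~\ref{lem:micro}, and for every sequence $\xi_n\to\xi$,
\[
\nabla u_n(x_n)-\nabla\Phi_{\xi_n}\big(z_n+\tfrac{x_n}{\eps_n}\big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
It suffices to prove the convergence along a subsequence of any given subsequence. We write $z_n+x_n/\eps_n=k_n+y_n$, with $k_n\in\Z^d$ and $y_n\in\overline Q$. We may assume that either $k_n=k$ is constant, or $|k_n|\to\infty$. Set $a_\infty:=a(k+\cdot)$ in the first case and $a_\infty:=a^{\per}$ in the second.

Let $U_n$ be the functions of Lemma~\ref{lem:micro}, centered at the points $x_n-\eps_ny_n$, and let $\widehat U_n:=\Phi_{\xi_n}(k_n+\cdot)-\Phi_{\xi_n}(k_n)$. By Lemma~\ref{lem:micro}, \eqref{eq:Phi} and \eqref{eq:slopePhi}, both sequences converge in $\mathcal C^1_{\loc}$, up to an extraction, to Lipschitz functions with slope $\xi$. The two limits are entire solutions of $\di(a_\infty j(\nabla U))=0$. By Lemma~\ref{lem:unique}, they have the same gradient. Hence $\nabla U_n(y_n)-\nabla\widehat U_n(y_n)\to0$, which is the claim.
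\end{proof}

\paragraph{Proof of Theorem~\ref{th:unif} (i).} By \cite[Theorem 2.7 (i)]{Wolf}, $u_\eps\to u^*$ weakly in $W^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. The local bound and the H\"older estimate recalled in Appendix~\ref{app} make this convergence locally uniform. By Theorem~\ref{th:reg}, $u^*\in\mathcal C^1(\Omega)$. Let $\eps_n\to0$ and $x_n\in\Omega'$. Up to an extraction, $x_n\to x_0\in\Omega$. We conclude by applying Proposition~\ref{prop:pointwise} with $z_n=0$ and $\xi_n=\nabla u^*(x_n)$.\qed

\paragraph{Proof of Theorem~\ref{th:unif} (ii).} The map $\xi\mapsto\nabla\Phi_\xi$ is continuous from $\R^d$ to $L^\infty(\R^d)$. Indeed, let $\xi_n\to\xi$ and $y_n\in\R^d$, and choose $\eps_n\to0$ such that $x_n:=\eps_ny_n\to0$. Proposition~\ref{prop:pointwise}, applied to $u_n=\eps_n\Phi_\xi(\cdot/\eps_n)$, gives $\nabla\Phi_\xi(y_n)-\nabla\Phi_{\xi_n}(y_n)\to0$. In view of \eqref{eq:V}, the map $\xi\mapsto\nabla\widetilde w_\xi$ is also continuous in $L^\infty(\R^d)$. By \eqref{eq:infty}, $\nabla\widetilde w_\xi$ thus tends to zero at infinity, uniformly for bounded $\xi$.

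By point (i), the supremum in the statement equals $\sup_{x\in\Omega'}|\nabla\widetilde w_{\nabla u^*(x)}(x/\eps)|+o(1)$. The points with $|x|\ge\sqrt\eps$ contribute $o(1)$. At the other points, $\nabla u^*(x)$ can be replaced by $\nabla u^*(0)$ up to an error $o(1)$. The result follows.\qed

\paragraph{Proof of Theorem~\ref{th:large}.} Suppose that the statement fails for some $\delta>0$. We obtain counterexamples $\widehat u_n$ on balls $B(z_n,R_n)$, with $\theta_n\to0$ and $R_n\ge1/\theta_n$. The functions
\[
u_n:=R_n^{-1}\big(\widehat u_n(z_n+R_n\cdot)-\widehat u_n(z_n)\big)
\]
are bounded and solve \eqref{eq:shift} in $B_1$, with $\eps_n=1/R_n$ and $f=0$. By \eqref{eq:lip} and Lemma~\ref{lem:limit}, a subsequence converges locally uniformly to a solution $\overline u$ of the homogenized equation. It is of class $\mathcal C^1$ by Theorem~\ref{th:reg}. Let $\xi:=\nabla\overline u(0)$. By assumption, there exist $x_n\in B_{\theta_n}$ such that $|\nabla u_n(x_n)-\nabla\Phi_\xi(z_n+R_nx_n)|>\delta$. This contradicts Proposition~\ref{prop:pointwise}.\qed

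\appendix

\section{Some classical results}\label{app}

\paragraph{Inequalities.} For $p\ge2$ and $X,Y\in\R^d$, we have, with constants depending only on $p$,
\begin{equation}\label{eq:j}
\begin{gathered}
(j(X)-j(Y))\cdot(X-Y)\ge c(|X|+|Y|)^{p-2}|X-Y|^2\ge c|X-Y|^p,\\
|j(X)-j(Y)|\le C(|X|+|Y|)^{p-2}|X-Y| .
\end{gathered}
\end{equation}

\paragraph{Measurable coefficients.} Let $\mathcal A$ be a Carath\'eodory function such that $|\mathcal A(x,\xi)|\le2\Lambda|\xi|^{p-1}$ and $\mathcal A(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p$. Let $u$ solve $-\di\mathcal A(x,\nabla u)=f$ in $B_R$, with $|f|\le1$. Then $u$ is locally bounded in terms of its $L^p$ norm. Moreover, there exist $\alpha\in(0,1)$, $q>p$ and $C$, depending only on $d$, $p$ and $\Lambda$, such that
\begin{equation}\label{eq:DG}
R^\alpha[u]_{\mathcal C^{0,\alpha}(B_{R/2})}+R^{1-d/q}\|\nabla u\|_{L^q(B_{R/2})}\le C\Big(\osc_{B_R}u+R^{p'}\Big).
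\end{equation}
These are the estimates of De Giorgi and Meyers, see \cite[Chapters 6 and 7]{Giusti}.

\paragraph{Lipschitz coefficients.} If $a$ satisfies \textbf{(A1)}--\textbf{(A2)} and $-\di(a(z+\cdot)j(\nabla u))=f$ in $B_1$, then by \cite{DiB,Tolksdorf}, for some $\alpha\in(0,1)$ and uniformly in $z$,
\begin{equation}\label{eq:C1a}
\|\nabla u\|_{\mathcal C^{0,\alpha}(B_{1/2})}\le C\Big(\osc_{B_1}u+\|f\|_{L^\infty(B_1)}^{1/(p-1)}\Big).
\end{equation}

\paragraph{Elliptic autonomous equations.} Let $F$ be homogeneous of degree $p$, with $\nabla F$ locally Lipschitz and $c|\xi|^{p-2}\Id\le\nabla^2F(\xi)\le C|\xi|^{p-2}\Id$ almost everywhere. The solutions of $\di\nabla F(\nabla u)=0$ in $B_{2R}$ satisfy
\begin{equation}\label{eq:auto}
[\nabla u]_{\mathcal C^{0,\alpha}(B_R)}\le CR^{-1-\alpha}\osc_{B_{2R}}u .
\end{equation}
This is proved in \cite{DiB,Tolksdorf} when $F$ is smooth away from the origin, with constants that depend only on $d$, $p$ and the bounds on $\nabla^2F$. In the general case, we replace $F(\xi)$ by a smooth average of $F(T\xi)$ over matrices $T$ close to the identity. The averaged energies are smooth away from the origin and satisfy the same kind of bounds. The corresponding solutions with boundary value $u$ converge to $u$, and their oscillation is controlled by the maximum principle.

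\paragraph{Passing to the limit.} We recall the standard monotonicity argument, see \cite{FM}.

\begin{lemma}\label{lem:limit}
Let $u_n\to u$ locally uniformly in an open set, with locally uniformly bounded gradients, and let $f_n\to0$ in $L^\infty$. Assume either that $-\di a^*(\nabla u_n)=f_n$, or that $u_n$ solves \eqref{eq:shift} with right-hand side $f_n$ and parameters $\eps_n\to0$ and $z_n$. Then $\di a^*(\nabla u)=0$.
\end{lemma}

\begin{proof}
We treat the second case. The first one is identical, with $V_\xi$ replaced by $\xi$. Up to an extraction, the fluxes $\sigma_n:=a(z_n+\cdot/\eps_n)j(\nabla u_n)$ converge weakly to a divergence-free field $\sigma$. Since $\widetilde a(z_n+\cdot/\eps_n)\to0$ in $L^{p'}$, the monotonicity of $j$ shows that, for each $\xi$,
\[
\Big(\sigma_n-\big(a^{\per}j(V_\xi)\big)\big(z_n+\tfrac\cdot{\eps_n}\big)\Big)\cdot\Big(\nabla u_n-V_\xi\big(z_n+\tfrac\cdot{\eps_n}\big)\Big)
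\]
is non-negative up to a term that tends to zero in $L^1_{\loc}$. By the div-curl lemma, $(\sigma-a^*(\xi))\cdot(\nabla u-\xi)\ge0$ almost everywhere, for all $\xi$. Since $a^*$ is continuous, this forces $\sigma=a^*(\nabla u)$.
\end{proof}

\end{document}
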